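\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\eps}{\varepsilon}
\newcommand{\jl}{\langle\lambda\rangle}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\qed}{\hfill$\Box$\par\medbreak}


\begin{document}

\title{Global well-posedness for the stratified quasi-geostrophic equations on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove global existence and uniqueness, for bounded potential vorticity, for the inviscid three-dimensional quasi-geostrophic equations on the rotating sphere, with a Coriolis parameter which vanishes on the equator. For $C^1$ data the solution is classical and the velocity belongs to $C^{1,1/2}$ at all times. The exponent $1/2$ cannot be improved, even for polynomial data.
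\end{abstract}

\section{Introduction}
In this paper we solve the Cauchy problem for the inviscid quasi-geostrophic equations
\begin{equation}\label{QG}
\partial_tq+u\cdot\nabla q=0,\qquad u=\nabla^\perp\Psi,\qquad
q=\Delta\Psi+\frac{f^2}{\rho}\,\partial_z\Big(\frac{\rho}{N^2}\,\partial_z\Psi\Big)+f
\end{equation}
in $\Sp\times[0,1]$, with $\partial_z\Psi=0$ for $z=0,1$. Here $\nabla$ and $\Delta$ act on $x\in\Sp$, $f(x)=x_3$ is the Coriolis parameter, and $\rho(z)$, $N(z)$ are the reference density and the buoyancy frequency. The operator which relates the stream function $\Psi$ to the potential vorticity $q$ degenerates on the equator, and the flow carries fluid across this set. We show that every bounded initial datum gives rise to a unique global solution (Theorem \ref{weak}). For $C^1$ data $q$ remains $C^1$ and $u(t)\in C^{1,1/2}$; smooth data which are even across $z=0,1$ remain smooth (Theorems \ref{classical} and \ref{smooth}). Without parity, a wind across the equator can destroy smoothness at once: there is a polynomial initial stream function for which $u(t)\notin C^{1,\gamma}$ for all $\gamma>1/2$ and all small $t>0$ (Theorem \ref{loss}). The existence and uniqueness results hold on every closed oriented surface, when $f$ has no zeros of infinite order. Theorem \ref{weak} needs neither regularity nor upper and lower bounds for $\rho$ and $N$.

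\smallskip

On the plane, with $f^2$ replaced by a positive constant, the operator is uniformly elliptic and the theory is close to that of Yudovich \cite{yud} for the Euler equations. Global smooth solutions are constructed in \cite{BB} and \cite{chae}. See also \cite{chen} for finitely many layers, \cite{PV}, \cite{NV} for dynamic boundary conditions, and \cite{hu} for a stratification which degenerates at the ground. The one-layer model on the whole sphere, with the full coefficient $f^2$, is derived in \cite{STS} and \cite{verkley}, and its global well-posedness is proved by Modin and Suri \cite{MS}. This is the result closest to ours. There $f^2$ multiplies a term of order zero, so that ellipticity is not lost. The stratified system \eqref{QG} is derived, for constant $\rho$, in \cite{FLEG}, where its layered version is studied numerically. We know of no existence or uniqueness theorem for it, even for short times. Near the equator the operator is of Baouendi-Grushin type. For smooth $\rho$, $N$ interior estimates follow from \cite{RS}, but the boundary is characteristic on the equator, and regularity is known to fail at characteristic points in other problems, see \cite{jerison}.

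\smallskip

The energy method for uniqueness breaks down for \eqref{QG}. Indeed, the difference $\psi$ of two stream functions produces the term $\int f\,(u\cdot\nabla f)|\partial_z\psi|^2$, while the energy controls only $\int f^2|\partial_z\psi|^2$. Moreover, bounded potential vorticity gives only a $C^{1/2}$ bound for $u$ in the variable $z$. We prove that $u$ is nevertheless log-Lipschitz on each horizontal level, and then compare flows as in Loeper \cite{loeper}. To estimate $u$ we diagonalize the vertical operator and work with the Schr\"odinger operators $\Delta-\lambda f^2$, uniformly in $\lambda$, as is done in \cite[Section 2]{MNS} for Baouendi-Grushin operators in $L^2$. We let $\lambda$ be complex, so that a contour integral of the kind used in \cite{DG} gives bounds in $L^\infty$, and we insert these bounds in the dyadic scheme of X.-J. Wang \cite{wang}. Our method is restricted to homogeneous conditions at the top and at the bottom. We do not discuss the validity of \eqref{QG} as an approximation of the primitive equations near the equator.

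\smallskip

Section 2 contains the estimates for $\Delta-\lambda f^2$ and the construction of the velocity. Pointwise estimates are obtained in Section 3, whose last part concerns the vertical derivatives. Weak solutions are studied in Section 4 and classical solutions in Section 5, which ends with the loss of smoothness.

\smallskip

{\bf Notation} $B(x,r)$ is a disc of $\R^2$, $B_r=B(0,r)$ and $B=B_1$. We set $\jl=1+|\lambda|$ and $\kappa(s)=s\log(e+1/s)$. The function $\kappa$ is increasing and concave, and $s\le\kappa(s)$, $s\kappa(s)\le2\kappa(s^2)$. The letters $c$, $C$ denote positive constants which may change from line to line.

\section{$L^2$ estimates}
Let $M$ be a smooth, compact, connected and oriented Riemannian surface without boundary. We embed it isometrically in some $\R^d$ and regard points and tangent vectors as elements of $\R^d$. The symbols $\nabla$, $\dv$, $\Delta$ always refer to the horizontal variable, and $\nabla^\perp$ is the gradient rotated by $\pi/2$. We assume throughout the following.
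\begin{itemize}
\item[(H1)] $f\in C^\infty(M)$ is real, and there is an integer $m\ge1$ such that at each point some derivative of $f$ of order between $0$ and $m$ does not vanish.
\item[(H2)] $(Z,\mu)$ is a finite measure space with $L^2(Z)$ separable, and $A$ is a nonnegative self-adjoint operator in $L^2(Z)$. The semigroup $e^{-sA}$ preserves real functions and is contractive in $L^\infty(Z)$.
\end{itemize}
We write
$$V=f^2,\qquad\theta=\frac1{m+1},\qquad\Omega=M\times Z,\qquad L=\Delta-VA .$$
On the sphere, with $f=x_3$, we have $m=1$ and $\theta=1/2$.

\begin{remark}\label{examples}
Let $Z$ be an interval and $\rho,N>0$ a.e., with $\rho$ integrable and $N^2/\rho$ locally integrable. The form $\int\rho N^{-2}|g'|^2dz$, on its maximal domain, is a Dirichlet form in $L^2(\rho\,dz)$. Its operator $A=-\rho^{-1}\partial_z(\rho N^{-2}\partial_z)$ satisfies (H2), and $L$ is the operator in \eqref{QG}. A finite set $Z$ gives the layered models of \cite{FLEG}.
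\end{remark}

Fix finitely many isothermal charts, and in each of them a relatively compact open set, so that these sets cover $M$. We call their points \emph{centres}. In such a chart the metric is $e^{2\sigma}|dx|^2$ and $e^{2\sigma}L=\Delta-F^2A$, where $F=e^\sigma f$ and the Laplacian is the Euclidean one. For a centre $x_0$ and small $r>0$ we put
\begin{equation}\label{scaled}
\tau(r)=r^2\sup_{B(x_0,r)}F^2,\qquad W(y)=\frac{r^2F(x_0+ry)^2}{\tau(r)},\quad y\in B .
\end{equation}
The substitution $x=x_0+ry$ turns $r^2e^{2\sigma}L$ into $\Delta-\tau(r)WA$. Clearly $0\le W\le1$ and $\tau(r/2)\le\tau(r)/4$.

\begin{lemma}\label{type}
There is $r_0\in(0,1)$ such that, uniformly in $x_0$ and $0<r\le r_0$,
$$cr^{2/\theta}\le\tau(r)\le1,\qquad\|W\|_{C^2(\overline B)}\le C,$$
and
\begin{equation}\label{FP}
\int|v|^2\le Cs^2\int|\nabla v|^2+Cs^{-2m}\int W|v|^2,\qquad v\in H^1_0(B),\quad0<s\le1 .
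\end{equation}
Inequality \eqref{FP} holds also for $v\in H^1(M)$, with $V$ in place of $W$.
\end{lemma}
{\sc Proof.} Let $n(x,r)=\sum_{|\alpha|\le m}r^{|\alpha|}|\partial^\alpha F(x)|$. By (H1) and compactness, $n(x,r)\ge cr^m$. The function $y\mapsto F(x+ry)$ differs from its Taylor polynomial of degree $m$ by at most $Cr^{m+1}\le Cr\,n(x,r)$ in $C^{m+1}(\overline B)$. All norms are equivalent on polynomials of degree at most $m$. Hence, for small $r$, the norms of this function in $L^2(B)$, $L^\infty(B)$ and $C^{m+1}(\overline B)$ are comparable with $n(x,r)$, and so is $n(x',r)$ for $x'\in B(x,r)$. This gives the first two assertions.

Since the $L^2$ and $L^\infty$ norms are comparable, $|F|\ge c\,n(x,r)$ on a fixed proportion of $B(x,r)$. We apply this to discs $B(x',sr)\subset B(x_0,r)$ and use $n(x',sr)\ge s^mn(x',r)$. It follows that every disc of radius $s$ in $B$ contains a set $E$, with $|E|\ge cs^2$, on which $W\ge cs^{2m}$. On the concentric disc $B'$ of radius $3s$, Poincar\'e's inequality gives
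$$\int_{B'}|v|^2\le Cs^2\int_{B'}|\nabla v|^2+C\int_E|v|^2,$$
where $v$ is extended by zero. Summing over a covering of $B$ with bounded overlap we get \eqref{FP}. The same argument applies on $M$ for small $s$, and the other values of $s$ follow by enlarging $C$. \qed

Estimate \eqref{FP} is a simple case of the Fefferman-Phong inequality \cite{feff}. Let
$$H^1_*=\Big\{v\in H^1(M):\int_MVv=0\Big\},\qquad Ph=h-V\,\frac{\int_Mh}{\int_MV}.$$
Poincar\'e's inequality holds in $H^1_*$ and in $H^1_0(B)$. We can therefore fix $\delta>0$ such that $2\delta\int V|v|^2\le\int|\nabla v|^2$ in the first space and $2\delta\int|v|^2\le\int|\nabla v|^2$ in the second. Set
$$\Sigma=\{-\delta+te^{i\varphi}:\ t\ge0,\ |\varphi|\le3\pi/4\},\qquad\Gamma=\partial\Sigma,$$
with $\Gamma$ oriented so that $\Sigma$ lies on its left. Note that $\tau\Sigma\subset\Sigma$ for $0<\tau\le1$, and that $-\operatorname{Re}\lambda\ge c\jl$ on $\Gamma$.

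Consider the form $\mathfrak a_\lambda(v,\zeta)=\int\nabla v\cdot\nabla\overline\zeta+\lambda\int Vv\overline\zeta$ on $H^1_*$. We have $\mathfrak a_\lambda(v,v)=a_1+(\lambda+\delta)a_2$, with $a_1\ge\frac12\|\nabla v\|_2^2$ and $a_2=\int V|v|^2$. For $\lambda\in\Sigma$ its modulus is at least $c(a_1+|\lambda+\delta|a_2)$. Thus \eqref{FP}, with $s=\jl^{-\theta/2}$, yields
\begin{equation}\label{coercive}
|\mathfrak a_\lambda(v,v)|\ge c\big(\|v\|_{H^1}^2+\jl^\theta\|v\|_2^2\big),\qquad\lambda\in\Sigma .
\end{equation}
The same is true on $H^1_0(B)$, with $W$ in place of $V$. By the Lax-Milgram lemma the problems
$$\Delta v-\lambda Vv=Ph,\quad v\in H^1_*,\qquad\qquad\Delta v-\lambda Wv=h,\quad v\in H^1_0(B),$$
have unique solutions. In the first one the test function $1$ gives no further condition, since $\int Ph=0$. We denote the solutions by $R(\lambda)h$ and $R_W(\lambda)h$. They are holomorphic in $\lambda$ near $\Sigma$, and in both cases
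\begin{equation}\label{minus}
\|v\|_{H^1}+\jl^{\theta/2}\|v\|_2\le C\|h\|_{H^{-1}} .
\end{equation}

\begin{proposition}\label{resolvent}
Let $\eps=\theta/8$. The following hold uniformly in $\lambda\in\Sigma$, $x_0$ and $r\le r_0$.
\begin{itemize}
\item[(i)] $R(\lambda)$ and $R_W(\lambda)$ map $L^2$ into $H^{1+\eps}$ with norm at most $C\jl^{-\eps}$.
\item[(ii)] There are operators $T_W(\lambda):L^2(B)\to H^4(B_{1/2})$, holomorphic in $\lambda$ and of norm at most $C\jl^{-2}$, such that $w=T_W(\lambda)w$ in $B_{1/2}$ whenever $w\in H^1(B)$ and $\Delta w=\lambda Ww$.
\end{itemize}
\end{proposition}
{\sc Proof.} (i) By \eqref{coercive}, $\|v\|_2\le C\jl^{-\theta}\|h\|_2$ and then $\|v\|_{H^1}\le C\jl^{-\theta/2}\|h\|_2$. The equation gives $\|v\|_{H^2}\le C\jl\|h\|_2$. The claim follows by interpolation, because $\eps-(1-\eps)\theta/2\le-\eps$.

(ii) If $\Delta w=\lambda Ww$ near the support of $\chi\in C_c^\infty(B)$, then
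\begin{equation}\label{cut}
\chi w=R_W(\lambda)\big(2\dv(w\nabla\chi)-w\Delta\chi\big).
\end{equation}
Fix $\chi$ equal to $1$ in $B_{3/4}$. For an arbitrary $w\in L^2(B)$ let $v$ be the right hand side of \eqref{cut}, and let $T_W(\lambda)w$ be its restriction to $B_{1/2}$. By \eqref{minus}, $\|v\|_2\le C\|w\|_2$. Moreover $\Delta v=\lambda Wv$ in $B_{3/4}$. Applying \eqref{cut} and \eqref{minus} to $v$, with other cut-off functions, we find
$$\|v\|_{L^2(B_s)}\le C_{s,s'}\jl^{-\theta/2}\|v\|_{L^2(B_{s'})},\qquad s<s'\le3/4 .$$
Finitely many steps give $\|v\|_{L^2(B_{2/3})}\le C\jl^{-4}\|w\|_2$. Since $W$ is bounded in $C^2$, interior elliptic regularity, used twice, gives $\|v\|_{H^4(B_{1/2})}\le C\jl^2\|v\|_{L^2(B_{2/3})}$. \qed

In two dimensions $H^{1+\eps}\subset C^0$ and $H^4\subset C^2$, so these are pointwise estimates. We now replace $\lambda$ by $A$.

\begin{definition}\label{defL}
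Let $O\subset M$ be open, $\psi\in L^2(Z;H^1(O))$ and $\omega\in L^2(O\times Z)$. We say that $L\psi=\omega$ if
$$\int_{O\times Z}\big(g\,\nabla\psi\cdot\nabla\zeta+V\psi\,\zeta\,Ag\big)=-\int_{O\times Z}\omega\,\zeta\,g,\qquad\zeta\in C_c^\infty(O),\quad g\in D(A).$$
\end{definition}
By the spectral theorem there is a unitary map $g\mapsto\hat g$, from $L^2(Z)$ onto a space $L^2(\Xi)$, which turns $A$ into multiplication by a function $a(\xi)\ge0$. It extends to functions with values in a separable Hilbert space. Taking $\hat g$ supported where $a$ is bounded, we see that $L\psi=\omega$ if and only if
$$\Delta\hat\psi(\cdot,\xi)-a(\xi)V\hat\psi(\cdot,\xi)=\hat\omega(\cdot,\xi)\quad\text{for a.e. }\xi .$$
If $T(\lambda)$ is a bounded continuous family of operators acting in $x$, we define $T(A)\omega$ as the function whose transform is $T(a(\xi))\hat\omega(\cdot,\xi)$.

\begin{lemma}\label{calculus}
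Let $O=M$ or $O=B$, and let $\mathcal H$ be a separable Hilbert space. Assume that $T(\lambda):L^2(O)\to\mathcal H$ is holomorphic near $\Sigma$ and $\|T(\lambda)\|\le C_0\jl^{-\eps}$ in $\Sigma$. Then
\begin{equation}\label{dunford}
T(A)\omega=\frac1{2\pi i}\int_\Gamma T(\lambda)(\lambda-A)^{-1}\omega\,d\lambda
\end{equation}
and $\|T(A)\omega\|_{L^\infty(Z;\mathcal H)}\le CC_0\|\omega\|_\infty$. The constant $C$ is the same for all $A$ satisfying (H2), in particular for all positive multiples of $A$.
\end{lemma}
{\sc Proof.} For $\lambda\in\Gamma$ we have $(\lambda-A)^{-1}=-\int_0^\infty e^{\lambda s}e^{-sA}ds$. This operator has norm at most $|\operatorname{Re}\lambda|^{-1}\le C\jl^{-1}$, both in $L^2(Z)$ and in $L^\infty(Z)$. Hence the integral converges in $L^2(Z;\mathcal H)$, and after the transform \eqref{dunford} is Cauchy's formula. If $\omega$ is bounded, the integrand has norm at most $CC_0\jl^{-1-\eps}\|\omega\|_\infty$ in $\mathcal H$, for a.e. $z$. Fubini's theorem completes the proof. \qed

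For $\omega\in L^2(\Omega)$ the function $\psi=R(A)\omega$ solves $L\psi=P\omega$. It is real when $\omega$ is real, by \eqref{dunford}. We define the velocity by
$$K\omega=\nabla^\perp R(A)\omega .$$
Denoting by $\|\cdot\|_{-1}$ the norm of $L^2(Z;H^{-1}(M))$, we obtain from \eqref{minus}
\begin{equation}\label{KL2}
\|R(A)\omega\|_2+\|K\omega\|_2\le C\|\omega\|_{-1}.
\end{equation}

\begin{remark}\label{stream}
Let $\overline\omega(z)=\int_M\omega(\cdot,z)\big/\int_MV$. Split $\Psi\in L^2(Z;H^1(M))$ as $\psi+c(z)$, with $\psi\in L^2(Z;H^1_*)$, and integrate the transformed equation over $M$. One finds that $L\Psi=\omega$ if and only if $\psi=R(A)\omega$, $c\in D(A)$ and $Ac=-\overline\omega$. In particular $\nabla^\perp\Psi=K\omega$ for every solution $\Psi$.
\end{remark}

\section{$L^\infty$ estimates}
The following estimate is the main tool of the paper. Its constant depends only on $M$ and $f$.

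\begin{theorem}\label{LL}
Let $\omega\in L^\infty(\Omega)$ and $u=K\omega$. Then, for a.e. $z\in Z$ and all $x,x'\in M$,
$$|u(x,z)|\le C\|\omega\|_\infty,\qquad|u(x,z)-u(x',z)|\le C\|\omega\|_\infty\,\kappa(|x-x'|).$$
\end{theorem}
Near a given point we write the stream function as a sum of solutions of the homogeneous equation, one for each dyadic disc. Each term has bounded second horizontal derivatives, and the logarithm counts the terms. No localization in $z$ is made.

\medskip\noindent
{\sc Proof.} Let $\|\omega\|_\infty=1$ and $\psi=R(A)\omega$. By Proposition \ref{resolvent} (i) and Lemma \ref{calculus}, $\psi(\cdot,z)$ is continuous for a.e. $z$ and $\|\psi\|_\infty\le C$. Fix a centre $x_0$. Put $r_k=2^{-k}r_0$, $D_k=B(x_0,r_k)$, and let $\tau_k$, $W_k$ be given by \eqref{scaled} with $r=r_k$. Define $v_k\in L^2(Z;H^1_0(D_k))$ by
$$v_k(x_0+r_k\,\cdot)=r_k^2\,R_{W_k}(\tau_kA)\big[(e^{2\sigma}P\omega)(x_0+r_k\,\cdot)\big].$$
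Then $Lv_k=P\omega$ in $D_k\times Z$ and, by the same two results, $\|v_k\|_\infty\le Cr_k^2$. Set $w_0=\psi-v_0$ and $w_k=v_{k-1}-v_k$ for $k\ge1$. We have $Lw_k=0$ and $|w_k|\le Cr_k^2$ in $D_k\times Z$, and
\begin{equation}\label{dyadic}
\psi=w_0+\dots+w_n+v_n\quad\text{in }D_n\times Z .
\end{equation}
The rescaled function $\tilde w_k=w_k(x_0+r_k\,\cdot)$ satisfies $\tilde w_k=T_{W_k}(\tau_kA)\tilde w_k$ in $B_{1/2}\times Z$, as one sees by applying Proposition \ref{resolvent} (ii) for a.e. $\xi$. Lemma \ref{calculus} bounds its norm in $L^\infty(Z;C^2(\overline B_{1/2}))$ by $Cr_k^2$. Thus $|\nabla^2w_k|\le C$ in $D_{k+1}\times Z$.

Subtract from \eqref{dyadic} the first order Taylor polynomial of $w_0+\dots+w_n$ at $x_0$. The remainder is at most $C(n+1)r_n^2$ in $D_{n+1}$. Hence, for a.e. $z$ and every $r\le r_1$, there is an affine function $\ell_{x_0,r}$ such that
$$|\psi(\cdot,z)-\ell_{x_0,r}|\le Cr\kappa(r)\quad\text{in }B(x_0,r).$$
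Outside a single null set of $z$ this holds for a countable dense set of centres, and then for all centres by continuity.

The gradients of $\ell_{x_0,r}$ and $\ell_{x_0,r/2}$ differ by at most $C\kappa(r)$, and $\sum_{j\ge0}\kappa(2^{-j}r)\le C\kappa(r)$. It follows that $\psi(\cdot,z)$ is differentiable at $x_0$ and $|\nabla\psi(x_0,z)-\nabla\ell_{x_0,r}|\le C\kappa(r)$. The choice $r=r_1$ shows that $\nabla\psi$ is bounded. Finally, if $x_0'$ is a centre in the same chart and $r=2|x_0-x_0'|\le r_1$, then $|\ell_{x_0,r}-\ell_{x_0',r}|\le Cr\kappa(r)$ in $B(x_0,r/2)$. Their gradients therefore differ by at most $C\kappa(r)$, which proves the second estimate. \qed

For a single value of $\lambda$ the same decomposition gives more.

\begin{proposition}\label{scalar}
If $\lambda\in\Sigma$, $h\in L^\infty(M)$ and $v=R(\lambda)h$, then
$$\jl\|Vv\|_\infty+\jl^\theta\|v\|_\infty+\jl^{\theta/2}\|v\|_{C^1}+\jl^{\theta/4}\|v\|_{C^{1,1/2}}\le C\|h\|_\infty .$$
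\end{proposition}
{\sc Proof.} Let $\|h\|_\infty=1$. We repeat the construction of \eqref{dyadic} with $\lambda$ in place of $A$, which is possible since $\tau_k\lambda\in\Sigma$. By Proposition \ref{resolvent}, $|w_k(x_0)|\le Cr_k^2\langle\tau_k\lambda\rangle^{-2}$ and $v_n(x_0)\to0$. Therefore
$$|v(x_0)|\le C\sum_{k\ge0}\frac{r_k^2}{(1+\tau_k|\lambda|)^2}.$$
Using $\tau_k\ge cr_k^{2/\theta}$ and splitting the sum at $r_k^2=\jl^{-\theta}$, we get $|v(x_0)|\le C\jl^{-\theta}$. Since $r_k^2V(x_0)\le C\tau_k$ and $\tau_{k+1}\le\tau_k/4$, we also get
$$|\lambda|V(x_0)|v(x_0)|\le C\sum_{k\ge0}\frac{\tau_k|\lambda|}{(1+\tau_k|\lambda|)^2}\le C .$$
The equation now gives $\|\Delta v\|_\infty\le C$. It remains to take $s=\jl^{-\theta/2}$ in the classical estimate
$$s\|v\|_{C^1}+s^{3/2}\|v\|_{C^{1,1/2}}\le C\big(\|v\|_\infty+s^2\|\Delta v\|_\infty\big),\qquad0<s\le1 .$$
\qed

\subsection{Vertical derivatives}
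To differentiate with respect to $z$ we need a further assumption.
\begin{itemize}
\item[(H3)] $Z=[0,1]$ and $A$ is as in Remark \ref{examples}, with $\rho$, $N$ positive and Lipschitz on $[0,1]$.
\end{itemize}
Under (H3) constants may depend also on $\rho$ and $N$.

\begin{theorem}\label{vertical}
Assume (H3). Let $0\ne\omega\in L^\infty(\Omega)$, $u=K\omega$ and $\alpha=\|\omega\|_\infty$. Then
\begin{equation}\label{holderz}
|u(x,z)-u(x,z')|\le C\alpha|z-z'|^\theta .
\end{equation}
If $\beta=\|\omega\|_{W^{1,\infty}(\Omega)}$ is finite, then $R(A)\omega\in C^1([0,1];C^1(M))$, $\partial_zu=0$ for $z=0,1$, and
\begin{equation}\label{tame}
\|u\|_{C^{1,\theta}(\Omega)}\le C\beta,\qquad
\|\partial_zu\|_\infty\le C\alpha^\theta\beta^{1-\theta},\qquad
\|\nabla u\|_\infty\le C\alpha\log\Big(e+\frac\beta\alpha\Big).
\end{equation}
\end{theorem}
The change of variable $z\mapsto c\int_0^zN^2/\rho$ is a $C^{1,1}$ diffeomorphism of $[0,1]$, for a suitable $c$. We may thus suppose that $A=-b(z)\partial_z^2$, with $b$ bounded above and below and with Neumann conditions. We first estimate $\omega_\lambda=(\lambda-A)^{-1}\omega$.

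\begin{lemma}\label{oned}
For $\lambda\in\Gamma$,
$$\|\partial_z^j\omega_\lambda\|_\infty\le C\alpha|\lambda|^{\frac{j-2}2}\quad(j=0,1,2),\qquad
\|\partial_z^j\omega_\lambda\|_\infty\le C\beta|\lambda|^{\frac{j-3}2}\quad(j=1,2).$$
\end{lemma}
{\sc Proof.} The first bound is known for $j=0$. It follows for $j=2$ from $A\omega_\lambda=\lambda\omega_\lambda-\omega$, and for $j=1$ by interpolation, since $|\lambda|\ge c$ on $\Gamma$.

Extend $\omega$ to an even $2$-periodic function of $z$, and convolve it in $z$ with an even mollifier of width $s=|\lambda|^{-1/2}$. The resulting function $g$ satisfies the Neumann conditions, $\|\omega-g\|_\infty\le Cs\beta$, and $\|\partial_z^jg\|_\infty\le Cs^{1-j}\beta$ for $j=1,2$. We have
$$\omega_\lambda=\lambda^{-1}g+(\lambda-A)^{-1}\big(\omega-g+\lambda^{-1}Ag\big).$$
The function in the last parenthesis is bounded by $Cs\beta$, so the second bound follows from the first. \qed

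\noindent{\sc Proof.} (Theorem \ref{vertical}). Let $\psi=R(A)\omega$. By \eqref{dunford},
\begin{equation}\label{repr}
\psi(\cdot,z)=\frac1{2\pi i}\int_\Gamma R(\lambda)\,\omega_\lambda(\cdot,z)\,d\lambda .
\end{equation}
We estimate the integrand by Proposition \ref{scalar} and Lemma \ref{oned}, and use the identity
\begin{equation}\label{integral}
\int_0^\infty t^{-\theta/2}\min\big(a_1t^{-1/2},a_2t^{-1}\big)\,dt=C_\theta\,a_1^\theta a_2^{1-\theta}.
\end{equation}
The choice $a_1=\alpha|z-z'|$, $a_2=\alpha$ gives \eqref{holderz}.

Let $\beta<\infty$. The map $z\mapsto\omega_\lambda(\cdot,z)$ is of class $C^1$ with values in $L^\infty(M)$, and
$$\|R(\lambda)\partial_z\omega_\lambda(\cdot,z)\|_{C^{1,1/2}}\le C\beta|\lambda|^{-1-\theta/4}.$$
So \eqref{repr} can be differentiated, and
\begin{equation}\label{first}
\|\psi\|_{C^1([0,1];C^{1,1/2}(M))}\le C\beta,\qquad\partial_z\psi=0\ \text{ for }z=0,1 .
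\end{equation}
From \eqref{integral} with $a_1=\alpha$, $a_2=\beta$ we get the second estimate in \eqref{tame}. With $a_1=\beta|z-z'|$, $a_2=\beta$ we get $|\partial_zu(x,z)-\partial_zu(x,z')|\le C\beta|z-z'|^\theta$. Together with \eqref{first}, and since $\theta\le1/2$, this shows that $\|\partial_zu\|_{C^\theta(\Omega)}\le C\beta$.

We turn to $\nabla u$. Interpolating the bounds of Proposition \ref{scalar} for $Vv$ in $C^0$ and in $C^1$, we find $\|VR(\lambda)h\|_{C^{1/2}}\le C|\lambda|^{-1/2-\theta/4}\|h\|_\infty$. Also $\|A\omega_\lambda\|_\infty\le C\beta|\lambda|^{-1/2}$. Hence
$$G=\frac1{2\pi i}\int_\Gamma VR(\lambda)A\omega_\lambda\,d\lambda$$
satisfies $\|G(\cdot,z)\|_{C^{1/2}}\le C\beta$ for a.e. $z$. By \eqref{repr} and the symmetry of $A$, $\int V\psi\,\zeta\,Ag=\int G\,\zeta\,g$ for $\zeta$, $g$ as in Definition \ref{defL}. This means that $\Delta\psi=P\omega+G$. Schauder's estimates on $M$ give $\|\psi(\cdot,z)\|_{C^{2,1/2}}\le C\beta$ for a.e. $z$, and then for every $z$ by continuity. Interpolating with \eqref{first} we obtain
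$$\|\psi(\cdot,z)-\psi(\cdot,z')\|_{C^2}\le C\beta|z-z'|^{1/2},$$
and the first estimate in \eqref{tame} is proved.

Finally we compare $\nabla u$ with difference quotients along geodesics of length $s\le1$. Theorem \ref{LL} gives $\|\nabla u\|_\infty\le C\alpha\log(e+1/s)+C\beta s^\theta$, and we choose $s^\theta=\alpha/\beta$. \qed

\begin{remark}
On the sphere the exponent $1/2$ in \eqref{holderz} is optimal. Take $\rho=N=1$, $\omega=\cos(j\pi z)$ and $\lambda=j^2\pi^2$. Then $\psi=v(x)\cos(j\pi z)$, with $\Delta v=1-3V+\lambda Vv$ and $|v|\le C/j$. Thus $\Delta v\ge1/2$ in a band $|x_3|\le c/j$. The divergence theorem gives $\|\nabla v\|_\infty\ge c/j$ from this band, and a wider band gives more. Indeed $|\lambda Vv|\le Cjx_3^2$, so that $\Delta v\ge1/2$ for $|x_3|\le cj^{-1/2}$, and
$$\|u(\cdot,0)-u(\cdot,1/j)\|_\infty=2\|\nabla v\|_\infty\ge cj^{-1/2}.$$
\end{remark}

\section{Weak solutions}
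In this section only (H1) and (H2) are assumed, and all functions are real.

\begin{definition}
Let $q_0\in L^\infty(\Omega)$. A function $q$, bounded on $(0,T)\times\Omega$ for every $T$, is a weak solution with datum $q_0$ if, for a.e. $z$, it satisfies
$$\partial_tq+\dv(uq)=0,\qquad q(0)=q_0,$$
in the sense of distributions in $(t,x)$, where $u(t)=K(q(t)-f)$.
\end{definition}
The integral $\int_Mq(t,\cdot,z)$ does not depend on $t$. Hence, by Remark \ref{stream}, if $q_0=L\Psi_0+f$ for some $\Psi_0$, then $q(t)=L\Psi(t)+f$ and $u=\nabla^\perp\Psi$, where $\Psi(t)=R(A)(q(t)-f)+c(z)$ and $c$ is independent of time. So $q$ solves the system in the form \eqref{QG}. Conversely, every bounded distributional solution of \eqref{QG} with $\Psi(t)\in L^2(Z;H^1(M))$ is a weak solution.

For any bounded $q$ and a.e. $z$, the field $u=K(q-f)$ is bounded and log-Lipschitz in $x$, uniformly in $t$. By Osgood's theorem it has a unique flow $X_t(\cdot,z)$, consisting of homeomorphisms of $M$. The flow preserves area and is measurable in $(t,x,z)$, since it is the limit of the flows obtained by smoothing the stream function in $x$. Compositions and inverses are taken in $x$, for fixed $z$.

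\begin{theorem}\label{weak}
For every $q_0\in L^\infty(\Omega)$ there is a unique weak solution $q$. It is given by $q(t)=q_0\circ X_t^{-1}$, where $X$ is the flow of its velocity. The energy
$$\frac12\int_\Omega\big(|\nabla\psi|^2+V|A^{1/2}\psi|^2\big),\qquad\psi=R(A)(q-f),$$
is constant. If $\tilde u$ is the velocity of the solution with datum $\tilde q_0$, and $|q_0|,|\tilde q_0|\le\Lambda$, then
\begin{equation}\label{stability}
\|u(t)-\tilde u(t)\|_2\le C\|q_0-\tilde q_0\|_2^{\,\exp(-Ct)},\qquad t\ge0,
\end{equation}
where $C$ depends only on $M$, $f$, $\mu(Z)$ and $\Lambda$.
\end{theorem}
We use the following case of a result of Ambrosio and Bernard \cite[Theorem 1]{AB}.

\begin{theorem}\label{ambrosio}
Let $v:(0,T)\times\R^d\to\R^d$ be a bounded Borel field with $|v(t,x)-v(t,x')|\le C\kappa(|x-x'|)$. Let $\nu_t$ be signed measures, of uniformly bounded total variation, which solve $\partial_t\nu_t+\dv(v\nu_t)=0$ in the sense of distributions with datum $\nu_0$. Then, for a.e. $t$, $\nu_t$ is the image of $\nu_0$ under the flow of $v$.
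\end{theorem}
We also need two inequalities which compare flows and potential vorticities.

\begin{lemma}\label{compare}
Let $|q|,|\tilde q|\le\Lambda$ in $(0,T)\times\Omega$ and $|g|\le\Lambda$ in $\Omega$. Let $X$, $\tilde X$ be the flows of $u=K(q-f)$, $\tilde u=K(\tilde q-f)$, and put $\eta(t)=\|X_t-\tilde X_t\|_2^2$. Then
\begin{align}
\eta(t)&\le C\int_0^t\big(\kappa(\eta(s))+\|q(s)-\tilde q(s)\|_{-1}^2\big)\,ds,\label{flows}\\
\|g\circ X_t^{-1}-g\circ\tilde X_t^{-1}\|_{-1}^2&\le C\eta(t).\label{push}
\end{align}
\end{lemma}
{\sc Proof.} Let $e=|X_t-\tilde X_t|$. By Theorem \ref{LL},
$$\partial_te^2\le Ce\,\kappa(e)+2e\,|u-\tilde u|\circ\tilde X_t\le C\kappa(e^2)+|u-\tilde u|^2\circ\tilde X_t .$$
We integrate over $\Omega$. Jensen's inequality, the invariance of area and \eqref{KL2} give \eqref{flows}.

For $\zeta\in C^\infty(M)$ let $\zeta^*$ be the Hardy-Littlewood maximal function of $|\nabla\zeta|$. Then $\|\zeta^*\|_2\le C\|\nabla\zeta\|_2$ and, see \cite{hajlasz},
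$$|\zeta(x)-\zeta(x')|\le C|x-x'|\big(\zeta^*(x)+\zeta^*(x')\big).$$
For fixed $z$, using twice the invariance of area, we obtain
$$\Big|\int_M(g\circ X_t^{-1}-g\circ\tilde X_t^{-1})\,\zeta\Big|
=\Big|\int_Mg\,(\zeta\circ X_t-\zeta\circ\tilde X_t)\Big|
\le C\Lambda\|e(\cdot,z)\|_{L^2(M)}\|\nabla\zeta\|_2 .$$
Taking the supremum over $\zeta$, squaring and integrating in $z$, we get \eqref{push}. \qed

\noindent{\sc Proof.} (Theorem \ref{weak}). For existence we use the classical iteration, see \cite[Chapter 2]{MP}. Let $q^0(t)=q_0$ and
\begin{equation}\label{iteration}
u^n=K(q^n-f),\qquad q^{n+1}(t)=q_0\circ(X^n_t)^{-1},
\end{equation}
where $X^n$ is the flow of $u^n$. All the $q^n$ are bounded by $\|q_0\|_\infty$. The functions
$$\eta_k(t)=\sup_{n,l\ge k}\|X^n_t-X^l_t\|_2^2$$
are bounded and decrease to a limit $\eta$. Lemma \ref{compare} gives $\eta_{k+1}(t)\le C\int_0^t\kappa(\eta_k)$. Hence $\eta(t)\le C\int_0^t\kappa(\eta)$, and $\eta=0$ by Osgood's lemma. By \eqref{push}, for every $t$ the sequence $q^n(t)$ converges in the norm $\|\cdot\|_{-1}$, and so weakly$^*$ in $L^\infty$, to a function $q(t)$. By \eqref{KL2}, $u^n(t)\to K(q(t)-f)$ in $L^2$. We can therefore pass to the limit in $\partial_tq^{n+1}+\dv(u^nq^{n+1})=0$, tested with products $\zeta(t,x)g(z)$. Thus $q$ is a weak solution.

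Let now $q$ be any weak solution. For a.e. $z$ we extend $u(t,\cdot,z)$ to a bounded log-Lipschitz field on $\R^d$. Since $u$ is tangent to $M$, the measures with density $q(t,\cdot,z)$ with respect to the area of $M$ solve the continuity equation in $\R^d$. Theorem \ref{ambrosio} yields $q(t)=q_0\circ X_t^{-1}$.

Consider two solutions, and put $\eps_0=\|q_0-\tilde q_0\|_2$ and $y(t)=\eps_0^2+\|X_t-\tilde X_t\|_2^2$. By \eqref{push}, $\|q(t)-\tilde q(t)\|_{-1}^2\le Cy(t)$. The function $y$ is bounded by a constant $y_*\ge1$, so that \eqref{flows} gives
$$y(t)\le\eps_0^2+C\int_0^ty\log\frac{ey_*}{y}\,ds .$$
By Osgood's lemma $y(t)\le ey_*\,\eps_0^{2\exp(-Ct)}$. This proves uniqueness and, by \eqref{KL2}, also \eqref{stability}.

Finally, the energy equals $-\frac12\int\omega\,R(A)\omega$, where $\omega=q-f$. This quadratic form is symmetric and bounded for $\|\cdot\|_{-1}$, and $\omega$ is Lipschitz in time for the same norm. The derivative of the energy is then $-\int q\,u\cdot\nabla\psi=0$. \qed

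\section{Classical solutions}
From now on we assume (H3). Since $\partial_zu$ is not controlled by a logarithmic estimate, we bound the horizontal and the vertical derivatives of $q$ by different powers of the same function.

\begin{theorem}\label{classical}
If $q_0\in C^1(\Omega)$, then $q\in C^1([0,\infty)\times\Omega)$, $u\in C([0,\infty);C^1(\Omega))$ and
$$\|q(t)\|_{C^1(\Omega)}+\|u(t)\|_{C^{1,\theta}(\Omega)}\le\exp(Ce^{Ct}),\qquad t\ge0,$$
where $C$ depends also on $\|q_0\|_{C^1}$.
\end{theorem}
{\sc Proof.} Theorem \ref{LL} and the last two estimates in \eqref{tame} show that $K\omega_j\to0$ in $C^1(\Omega)$, whenever $\omega_j\to0$ uniformly with bounded Lipschitz norms. By induction, in the scheme \eqref{iteration} each $u^n$ belongs to $C([0,\infty);C^1(\Omega))$, and $X^n$, $q^{n+1}$ are of class $C^1$ in all variables. Differentiating $q^{n+1}(t)\circ X^n_t=q_0$ and using the variational equation of the flow, we obtain
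\begin{equation}\label{gradients}
\begin{split}
\|\nabla q^{n+1}(t)\|_\infty&\le\|\nabla q_0\|_\infty\exp\int_0^t\|\nabla u^n\|_\infty\,ds,\\
\|\partial_zq^{n+1}(t)\|_\infty&\le\|\partial_zq_0\|_\infty+\int_0^t\|\partial_zu^n\|_\infty\|\nabla q^{n+1}\|_\infty\,ds .
\end{split}
\end{equation}
Suppose that at some time, for a number $\Phi\ge e$,
\begin{equation}\label{induction}
\|\nabla q^n\|_\infty\le\Phi,\qquad\|\partial_zq^n\|_\infty\le\Phi^{1/\theta}.
\end{equation}
Then \eqref{tame} applies to $q^n-f$, with $\alpha\le C$ and $\beta\le C\Phi^{1/\theta}$. It gives
$$\|\nabla u^n\|_\infty\le C_1\log\Phi,\qquad\|\partial_zu^n\|_\infty\le C_1\Phi^{\frac1\theta-1},$$
with $C_1$ independent of $n$ and $\Phi$. We choose $\Phi(t)=(e+\|q_0\|_{C^1})^{\exp(C_1t)}$, so that
$$\Phi'=C_1\Phi\log\Phi,\qquad(\Phi^{1/\theta})'\ge C_1\Phi^{1/\theta}.$$
With this choice \eqref{induction} holds for $n=0$ at all times, and by \eqref{gradients} it passes from $n$ to $n+1$.

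By the equation, $\partial_tq^n$ is also bounded on bounded time intervals, uniformly in $n$. The limit $q$ is therefore locally Lipschitz and satisfies \eqref{induction}. As at the beginning of the proof, $u\in C([0,\infty);C^1(\Omega))$, and so $q=q_0\circ X^{-1}$ is of class $C^1$. The estimate of $u$ follows from \eqref{tame}. \qed

Let $\T=\R/2\mathbb Z$. We call a function \emph{evenly smooth} if its even $2$-periodic extension in $z$ is of class $C^\infty$.

\begin{theorem}\label{smooth}
If $\rho$, $N$ and $q_0$ are evenly smooth, then $q$ and $u$ belong to $C^\infty([0,\infty)\times\Omega)$.
\end{theorem}
In view of Theorem \ref{classical} it is enough that $K$ does not lose derivatives.

\begin{lemma}\label{sobolev}
Let $\rho$, $N$ be evenly smooth and $k\in\mathbb N$. Then $\|K\omega\|_{H^k(M\times\T)}\le C_k\|\omega\|_{H^k(M\times\T)}$, where both functions are extended evenly.
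\end{lemma}
{\sc Proof.} For $\nu\ge0$ put $\tn{v}_k=\sum_{i=0}^k(1+\nu)^{k-i}\|v\|_{H^i(M)}$. The eigenfunctions of $A$ are the even eigenfunctions of a smooth elliptic operator on $\T$. Expanding in this basis, we are reduced to proving that
$$\tn{\nabla v}_k\le C\tn{h}_k,\qquad v=R(\nu^2)h,$$
uniformly in $\nu$. For bounded $\nu$ this is elliptic regularity on $M$, so let $\nu\ge1$.

Fix finitely many smooth vector fields which span the tangent space at each point. Let $Y$ run over their products of length at most $i$, including the identity, and set
$$e_i^2=\sum_Y\big(\|\nabla Yv\|_2^2+\nu^2\|fYv\|_2^2\big).$$
The commutator $[\Delta,Y]$ has order at most $i+1$. Moreover $[V,Y]=fS_1+S_2$, where $S_j$ has smooth coefficients and order at most $i-j$. We apply $Y$ to the equation and multiply by $Yv$. Omitting the terms with a negative index, we find
$$e_i^2\le C\big(\|h\|_{H^i}+\|v\|_{H^{i+1}}+\nu^2\|v\|_{H^{i-2}}\big)\|v\|_{H^i}+C\nu\|v\|_{H^{i-1}}e_i .$$
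By Lemma \ref{type}, applied to $Yv$ with $s=\nu^{-\theta}$, we have $\nu^\theta\|v\|_{H^i}+\|v\|_{H^{i+1}}\le Ce_i$. Young's inequality then gives $e_i\le C(\|h\|_{H^i}+\tn{v}_i)$. Multiplying by $(1+\nu)^{k-i}$ and summing over $i\le k$, we arrive at
$$\nu^\theta\tn{v}_k+\tn{\nabla v}_k\le C\big(\tn{h}_k+\tn{v}_k\big).$$
For large $\nu$ the last term is absorbed on the left. \qed

\noindent{\sc Proof.} (Theorem \ref{smooth}). We work on $M\times\T$. By Lemma \ref{sobolev} and induction, the functions $q^n$, $u^n$ in \eqref{iteration} are continuous in time with values in every $H^k$. The usual energy estimate for transport equations, based on the commutator inequalities of \cite[Chapter 13, Section 3]{taylor}, reads
$$\|q^{n+1}(t)\|_{H^k}\le\|q_0\|_{H^k}+C\int_0^t\big(\|u^n\|_{C^1}\|q^{n+1}\|_{H^k}+\|u^n\|_{H^k}\|q^{n+1}\|_{C^1}\big)\,ds .$$
The $C^1$ norms are bounded on $[0,T]$, uniformly in $n$, by the proof of Theorem \ref{classical}. Also $\|u^n\|_{H^k}\le C(1+\|q^n\|_{H^k})$. Gronwall's lemma, applied to $\max_{l\le n}\|q^l(t)\|_{H^k}$, gives a bound independent of $n$. Hence $q,u\in L^\infty(0,T;H^k)$ for all $k$ and $T$. Regularity in time follows from the equation and Lemma \ref{sobolev}. \qed

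\subsection{Loss of smoothness}
When $f$ has no zeros, the Neumann problem for $L$ is a regular elliptic problem and no parity is needed in Theorem \ref{smooth}. We show that this is false on the sphere. In this subsection $M=\Sp$, $f=x_3$ and $\rho=N=1$.

\begin{theorem}\label{loss}
Let $\Psi_0\in C^\infty(\Omega)$ satisfy $\partial_z\Psi_0=0$ for $z=0,1$, and let $q_0=L\Psi_0+f$. Assume that, at some point $x_0$ of the equator, $\nabla^\perp\Psi_0(x_0,0)$ is not tangent to the equator and $\partial_z^3\Psi_0(x_0,0)\ne0$. Then there is $t_0>0$ such that
$$u(t)\in C^{1,1/2}(\Omega),\qquad u(t)\notin C^{1,\gamma}(\Omega),\qquad0<t<t_0,\quad\gamma>1/2 .$$
\end{theorem}
An example is $\Psi_0=x_1+3z^2-2z^3$, with $x_0=(0,1,0)$. In particular \eqref{QG} is not locally well posed in $C^\infty$. The reason is that a regular velocity forces a compatibility condition on the equator, which the flow does not preserve.

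\begin{lemma}\label{compat}
Let $\omega\in C^1(\Omega)$, and assume that $K\omega\in C^{1,\gamma}(\Omega)$ for some $\gamma\in(1/2,1]$. Then $\partial_z\omega(x_0,0)=0$ for every $x_0$ on the equator.
\end{lemma}
{\sc Proof.} Let $\phi=\partial_zR(A)\omega$. By Theorem \ref{vertical}, $\phi$ and $\nabla\phi$ are continuous and $\nabla\phi(\cdot,0)=0$. Hence $|\nabla\phi(x,z)|\le Cz^\gamma$. In the sense of distributions,
\begin{equation}\label{phi}
\Delta\phi+V\partial_z^2\phi=P\partial_z\omega\quad\text{in }\Sp\times(0,1).
\end{equation}
For small $r$ let $x_r$ be the point of latitude $3r$ on the meridian through $x_0$. Take smooth functions $\zeta_0,\zeta_1\ge0$, supported in the geodesic discs of radius $r$ centred at $x_0$ and $x_r$, with $\int\zeta_j=1$ and $\|\nabla\zeta_j\|_1\le C/r$. The numbers $a_j=\int V\zeta_j$ satisfy $a_0\le\sin^2r$ and $a_1\ge\sin^22r$, so $a_0\le a_1/2$. Consequently $\zeta=(a_1\zeta_0-a_0\zeta_1)/(a_1-a_0)$ satisfies
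$$\int\zeta=1,\qquad\int V\zeta=0,\qquad\|\zeta\|_1\le3,\qquad\|\nabla\zeta\|_1\le C/r .$$
Let $g\in C_c^\infty(0,1)$ have integral $1$, and put $g_r(z)=r^{-2}g(z/r^2)$. We test \eqref{phi} with $\zeta g_r$. Since $\int V\zeta=0$,
$$\int_\Omega(P\partial_z\omega)\,\zeta g_r
=-\int_\Omega g_r\,\nabla\phi\cdot\nabla\zeta+\int_\Omega V\big(\phi(x,z)-\phi(x_0,z)\big)\zeta\,g_r'' .$$
On the support of $\zeta g_r$ we have $V\le Cr^2$, $|\nabla\phi|\le Cr^{2\gamma}$ and $|\phi(x,z)-\phi(x_0,z)|\le Cr^{1+2\gamma}$. As $\|g_r''\|_1=Cr^{-4}$, both terms on the right are $O(r^{2\gamma-1})$ and tend to $0$ with $r$. The left hand side tends to $P\partial_z\omega(x_0,0)$, which equals $\partial_z\omega(x_0,0)$ because $V(x_0)=0$. \qed

\noindent{\sc Proof.} (Theorem \ref{loss}). By Theorem \ref{classical}, $q$ and $X$ are of class $C^1$ and $u(t)\in C^{1,1/2}(\Omega)$. Since $\partial_zu=0$ for $z=0$, the variational equation gives $\partial_zX_t(x,0)=0$. Differentiating $q(t,X_t(x,z),z)=q_0(x,z)$ at $z=0$, we find
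$$\partial_zq(t,X_t(x,0),0)=\partial_zq_0(x,0)=V(x)\,\partial_z^3\Psi_0(x,0).$$
Let $x(t)$ be the point such that $X_t(x(t),0)=x_0$. By Remark \ref{stream}, $u(0)=\nabla^\perp\Psi_0$, and so
$$x(t)=x_0-t\,\nabla^\perp\Psi_0(x_0,0)+o(t).$$
For small $t>0$ this point lies off the equator and $\partial_z^3\Psi_0(x(t),0)\ne0$. Therefore $\partial_zq(t,x_0,0)\ne0$, and the assertion follows from Lemma \ref{compat} applied to $\omega=q(t)-f$. \qed

\begin{thebibliography}{99}
\bibitem{AB} {\sc L. Ambrosio, P. Bernard}, Uniqueness of signed measures solving the continuity equation for Osgood vector fields, {\em Rend. Lincei Mat. Appl.} {\bf 19} (2008), 237--245.
\bibitem{BB} {\sc A. J. Bourgeois, J. T. Beale}, Validity of the quasigeostrophic model for large-scale flow in the atmosphere and ocean, {\em SIAM J. Math. Anal.} {\bf 25} (1994), 1023--1068.
\bibitem{chae} {\sc D. Chae}, The global regularity for the 3D continuously stratified inviscid quasi-geostrophic equations, arXiv:1411.6653.
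\bibitem{chen} {\sc Q. Chen}, On the well-posedness of the inviscid multi-layer quasi-geostrophic equations, arXiv:1806.06113.
\bibitem{DG} {\sc G. Da Prato, P. Grisvard}, Sommes d'op\'erateurs lin\'eaires et \'equations diff\'erentielles op\'erationnelles, {\em J. Math. Pures Appl.} {\bf 54} (1975), 305--387.
\bibitem{feff} {\sc C. Fefferman}, The uncertainty principle, {\em Bull. Amer. Math. Soc.} {\bf 9} (1983), 129--206.
\bibitem{FLEG} {\sc A. D. Franken, E. Luesink, S. R. Ephrati, B. J. Geurts}, Casimir preserving numerical method for global multilayer geostrophic turbulence, arXiv:2409.05410.
\bibitem{hajlasz} {\sc P. Haj\l asz}, Sobolev spaces on an arbitrary metric space, {\em Potential Anal.} {\bf 5} (1996), 403--415.
\bibitem{hu} {\sc Y. Hu}, Global in time weak solutions to singular 3D quasi-geostrophic systems, arXiv:2302.05973.
\bibitem{jerison} {\sc D. Jerison}, The Dirichlet problem for the Kohn Laplacian on the Heisenberg group, II, {\em J. Funct. Anal.} {\bf 43} (1981), 224--257.
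\bibitem{loeper} {\sc G. Loeper}, Uniqueness of the solution to the Vlasov-Poisson system with bounded density, {\em J. Math. Pures Appl.} {\bf 86} (2006), 68--79.
\bibitem{MP} {\sc C. Marchioro, M. Pulvirenti}, {\em Mathematical Theory of Incompressible Nonviscous Fluids}, Springer, 1994.
\bibitem{MNS} {\sc G. Metafune, L. Negro, C. Spina}, $L^p$ estimates for Baouendi-Grushin operators, {\em Pure Appl. Anal.} {\bf 2} (2020), 603--625.
\bibitem{MS} {\sc K. Modin, A. Suri}, Geodesic interpretation of the global quasi-geostrophic equations, arXiv:2504.10226.
\bibitem{NV} {\sc M. Novack, A. Vasseur}, Global in time classical solutions to the 3D quasi-geostrophic system for large initial data, {\em Comm. Math. Phys.} {\bf 358} (2018), 237--267.
\bibitem{PV} {\sc M. Puel, A. Vasseur}, Global weak solutions to the inviscid 3D quasi-geostrophic equation, {\em Comm. Math. Phys.} {\bf 339} (2015), 1063--1082.
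\bibitem{RS} {\sc L. P. Rothschild, E. M. Stein}, Hypoelliptic differential operators and nilpotent groups, {\em Acta Math.} {\bf 137} (1976), 247--320.
\bibitem{STS} {\sc W. H. Schubert, R. K. Taft, L. G. Silvers}, Shallow water quasi-geostrophic theory on the sphere, {\em J. Adv. Model. Earth Syst.} {\bf 1} (2009).
\bibitem{taylor} {\sc M. E. Taylor}, {\em Partial Differential Equations III. Nonlinear Equations}, Springer, 1996.
\bibitem{verkley} {\sc W. T. M. Verkley}, A balanced approximation of the one-layer shallow-water equations on a sphere, {\em J. Atmos. Sci.} {\bf 66} (2009), 1735--1748.
\bibitem{wang} {\sc X.-J. Wang}, Schauder estimates for elliptic and parabolic equations, {\em Chinese Ann. Math. Ser. B} {\bf 27} (2006), 637--642.
\bibitem{yud} {\sc V. I. Yudovich}, Non-stationary flows of an ideal incompressible fluid, {\em Zh. Vychisl. Mat. Mat. Fiz.} {\bf 3} (1963), 1032--1066.
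\end{thebibliography}

\end{document}
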